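\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\UD}{\mathcal{UD}}
\newcommand{\hX}{\widehat X}
\newcommand{\vep}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ovl}{\overline}
\newcommand{\tB}{\mathsf B}
\newcommand{\tC}{\mathsf C}
\newcommand{\tD}{\mathsf D}

\begin{document}
\title{\Large\bf Exchange Relations\\ and Affine Geometric Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Perfect crystals \cite{KMN} are finite crystals of quantum affine algebras
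from which highest weight crystals are built as sets of paths. A coherent
family of perfect crystals has a limit $B_\infty$, which does the same for
$B(\infty)$. Kang, Kashiwara and Misra \cite{KKM} described such a limit in
each nonexceptional affine type. It is a lattice, and the Kashiwara operators
are piecewise linear bijections of it.

The geometric crystals of Berenstein and Kazhdan (\cite{BK}, and \cite{N} for
Kac--Moody groups) have birational maps in place of piecewise linear ones.
When these maps are subtraction-free, ultra-discretization $\UD$ turns a
geometric crystal for $\g$ into a crystal for the Langlands dual $\g^L$.
Kashiwara, Nakashima and Okado \cite{KNO} defined a variety $\cV(\g)$ with
operators $e_0,\dots,e_n$ in the fundamental representation $W(\varpi_1)$, and
proved the following.

\begin{main}[\cite{KNO}]
Let $\g$ be one of $A_n^{(1)}$ $(n\ge2)$, $B_n^{(1)}$ $(n\ge3)$, $C_n^{(1)}$
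$(n\ge2)$, $D_n^{(1)}$ $(n\ge4)$, $A_{2n-1}^{(2)}$ $(n\ge3)$, $D_{n+1}^{(2)}$
$(n\ge2)$, $A_{2n}^{(2)\dagger}$ $(n\ge2)$. Then $\cV(\g)$ is a positive
$\g$-geometric crystal, and $\UD(\cV(\g))\cong B_\infty(\g^L)$.
\end{main}

The full statements are Theorems \ref{birat}, \ref{geo} and \ref{ud} below.
The proof in \cite{KNO} starts from the geometric crystal on a Schubert cell.
In each of the seven types it then solves for a birational map $\ovl\sigma$,
computes $e_0$ by conjugation, checks the missing relations, and
ultra-discretizes the resulting formulas.

The aim of this paper is a proof that needs neither the theorem on Schubert
cells nor these seven computations. We attach a variable $\tau_i$ to each node
of the Dynkin diagram. Along the diagram we place pairs $u_k,\bar u_k$,
subject to exchange relations
\[
u_k\bar u_k=p_{k-1}+p_k,
\]
where $p_k$ is a monomial in the $\tau_i$. The operator $e_i^c$ multiplies
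$\tau_i$ by $c$, and fixes the $\bar u_k$ to the left of $i$ and the $u_k$ to
its right. The node $0$ has no special role. The proof then rests on three
observations.
\begin{itemize}
\item The Verma relations can be tested on one exchange relation at a time,
where they come down to the three rows of the table \eqref{table}.
\item The map $\ovl\sigma$ is induced by a permutation of the variables.
\item The coordinates of $B_\infty(\g^L)$ are the successive differences of a
single sequence of ultra-discrete variables.
\end{itemize}
The six types other than $A_n^{(1)}$ are treated together, and $A_n^{(1)}$ is
the case without exchange relations. From \cite{KNO} we take only definitions
and the descriptions of $B_\infty$ and $W(\varpi_1)$.

Several ingredients come from earlier work. The exchange relations are those
of the cluster structure on a quadric found by Geiss, Leclerc and Schr\"oer
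\cite[\S12]{GLS}. For $D_n^{(1)}$ and $A_{2n-1}^{(2)}$, our functions $\vep_i$
are the terms, at $q=1$, of the superpotentials studied by Pech, Rietsch and
Williams \cite{PRW}. The use of one $\tau$-variable for each node follows
Noumi and Yamada \cite{NY}. The type $D_n^{(1)}$ geometric crystal was first
constructed by Kuniba, Okado, Takagi and Yamada \cite{KOTY}, and their
decomposition $\vep_i\vep_j=\vep_{ij}+\vep_{ji}$ is a form of the exchange
relation. In \cite{KNO2} the other non-$A$ types, except $C_n^{(1)}$, are
recovered from it by folding. Other fundamental representations are treated in
\cite{F,MN} for type $A$, and in \cite{O} for cominuscule weights; the last
paper refers to \cite{KNO} for the vector representations of $B_n^{(1)}$ and
$D_n^{(1)}$. Our contribution is the description of all the operators by the
one rule above, and the proof that results from it.

Sections \ref{s2}--\ref{s4} recall geometric crystals, the crystals $B_\infty$
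and the modules $W(\varpi_1)$. The geometric crystal is constructed in
\S\ref{s5} and ultra-discretized in \S\ref{s6}.

\section{Geometric crystals}\label{s2}

\subsection{Geometric crystals}

Let $(a_{ij})_{i,j\in I}$ be the Cartan matrix of $\g$, with
$a_{ij}=\alpha_j(\alpha_i^\vee)$ and $I=\{0,\dots,n\}$. The matrix of $\g^L$
is its transpose. In our cases $a_{ij}a_{ji}\le2$ for $i\ne j$.

\begin{df}[\cite{BK,N}]\label{def}
A \emph{$\g$-geometric crystal} is a variety $X$ with rational
$\C^\times$-actions $(c,x)\mapsto e_i^c(x)$, defined along $\{1\}\times X$,
and rational functions $\gamma_i,\vep_i$ $(i\in I)$, such that
\begin{equation}\label{ax}
\gamma_j(e_i^cx)=c^{a_{ij}}\gamma_j(x),\qquad
\vep_i(e_i^cx)=c^{-1}\vep_i(x),
\end{equation}
and such that the \emph{Verma relations} hold:
\begin{equation}\label{verma}
\begin{aligned}
e_i^se_j^t&=e_j^te_i^s&&\text{if }(a_{ij},a_{ji})=(0,0),\\
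e_i^se_j^{st}e_i^t&=e_j^te_i^{st}e_j^s&&\text{if }(a_{ij},a_{ji})=(-1,-1),\\
e_i^se_j^{s^2t}e_i^{st}e_j^t&=e_j^te_i^{st}e_j^{s^2t}e_i^s
&&\text{if }(a_{ij},a_{ji})=(-2,-1).
\end{aligned}
\end{equation}
\end{df}

The relations \eqref{verma} are equivalent to the axiom stated in terms of
reduced words \cite[Lemma 2.1]{BK}.

\subsection{Operators attached to a word}\label{word}

Let $(i_1,\dots,i_l)$ be a word in $I$, with parameters
$c_1,\dots,c_l\in\C^\times$. Fix a letter $i$ that occurs once or twice. To
each position $m$ with $i_m=i$ attach the term
\[
t_m=\bigl(c_1^{a_{i_1,i}}\cdots c_{m-1}^{a_{i_{m-1},i}}\,c_m\bigr)^{-1}.
\]
Let $\vep_i$ be the sum of these terms, and put
$\gamma_i=\prod_{m=1}^lc_m^{a_{i_m,i}}$. If $i$ occurs once, $e_i^c$
multiplies its parameter by $c$. If $i$ occurs twice, with terms $t$ and $t'$
in this order, $e_i^c$ multiplies the two parameters by
\[
\frac{ct+t'}{t+t'}\qquad\text{and}\qquad c\,\frac{t+t'}{ct+t'}.
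\]
The other parameters are fixed. These are the Schubert cell formulas of
\cite[\S2.3]{KNO}. They serve here only as a definition.

\subsection{Positive structure and ultra-discretization}

A rational function on an algebraic torus $T$ is \emph{positive} if it is a
ratio of positive linear combinations of characters. A birational map $T\to X$
is a \emph{positive structure} if it makes the $\gamma_i$, the $\vep_i$ and
the coordinates of the $e_i^c$ positive. Replacing $\times,/,+$ by $+,-,\max$
gives piecewise linear maps on the cocharacter lattice of $T$, compatibly with
composition \cite{BK}. We obtain $\tilde e_i$ from $e_i^c$ by taking the
ultra-discrete $c$ equal to $1$, the weight $\wt_i$ from $\gamma_i$, and a
function still written $\vep_i$. With $\tilde f_i=\tilde e_i^{-1}$ and
$\varphi_i=\vep_i+\wt_i$, this is $\UD(X)$.

\section{Limit of perfect crystals}\label{s3}

\subsection{Dynkin diagrams}

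For $\g\ne A_n^{(1)}$, the Dynkin diagram consists of a nonempty simply laced
path of \emph{inner} nodes $\lm+1,\dots,\rho-1$ and two \emph{ends}. The left
end $\{i\le\lm\}$ is attached to $\lm+1$, and the right end $\{i\ge\rho\}$ to
$\rho-1$. For an end node $i$ attached to the inner node $j$, put
$m_i=-a_{ij}$ and $d_i=-a_{ji}$. There are three kinds of end:
\[
\begin{array}{c|l|c}
\tB&\text{one node}&(m_i,d_i)=(2,1)\\
\tC&\text{one node}&(m_i,d_i)=(1,2)\\
\tD&\text{two non-adjacent nodes}&(m_i,d_i)=(1,1)
\end{array}
\]
Thus $\lm=1$ if the left end is $\tD$, and $\lm=0$ otherwise. Similarly
$\rho=n-1$ if the right end is $\tD$, and $\rho=n$ otherwise. For inner nodes
we put $(m_i,d_i)=(1,2)$. The six types are
\[
\begin{array}{c|cccccc}
\g&B_n^{(1)}&C_n^{(1)}&D_n^{(1)}&A_{2n-1}^{(2)}&D_{n+1}^{(2)}&
A_{2n}^{(2)\dagger}\\[2pt]\hline
\text{left, right end}&\tD,\tB&\tC,\tC&\tD,\tD&\tD,\tC&\tB,\tB&\tC,\tB\\[2pt]
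\g^L&A_{2n-1}^{(2)}&D_{n+1}^{(2)}&D_n^{(1)}&B_n^{(1)}&C_n^{(1)}&A_{2n}^{(2)}
\end{array}
\]
Below, the ends always refer to $\g$, never to $\g^L$.

\subsection{The crystals $B_\infty(\g^L)$}\label{binf}

We recall the crystals of \cite{KKM}, in the coordinates of \cite[\S3]{KNO}.
Each is connected, being a union of copies of perfect crystals through one
common element, and $\wt(0)=0$. So it suffices to give the $\tilde e_i$, which
are bijective, and the $\vep_i$.

For $A_n^{(1)}$, the elements are the $b\in\Z^{n+1}$ with sum $0$. With
indices taken modulo $n+1$, the operator $\tilde e_i$ replaces $b_i,b_{i+1}$
by $b_i+1,b_{i+1}-1$, and $\vep_i=b_{i+1}$.

In the other types $b=(b_1,\dots,b_n,\bar b_n,\dots,\bar b_1)$, with integer
entries unless stated otherwise. Write $|b|$ for the sum of the entries,
$h_k=b_k-\bar b_k$ and $h_+=\max(h,0)$. We describe an operator by listing the
entries it changes. For $0\le k<\rho$ put
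\[
E_k\colon\quad
\begin{cases}
b_k+1,\ b_{k+1}-1&\text{if }h_{k+1}>0,\\
\bar b_{k+1}+1,\ \bar b_k-1&\text{if }h_{k+1}\le0,
\end{cases}
\]
where $b_0$ and $\bar b_0$ are ignored. For $1\le k<\rho$ we have
$\tilde e_k=E_k$ and $\vep_k=\bar b_k+(h_{k+1})_+$. The remaining data depend
on the ends:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l|l}
\text{left}&\text{condition}&\text{operator}&\text{function}\\\hline
\tB&|b|\in2\Z&\tilde e_0=E_0^2&\vep_0=(h_1)_+-\frac12|b|\\
\tC&\text{none}&\tilde e_0=E_0&\vep_0=2(h_1)_+-|b|\\
\tD&|b|=0&\tilde e_0\colon E_1,\text{ then }b_1-1,\ \bar b_1+1
&\vep_0=b_1+(h_2)_+\\\hline
\text{right}&&&\\\hline
\tB&\text{none}&\tilde e_n\colon b_n+1,\ \bar b_n-1&\vep_n=\bar b_n\\
\tC&b_n,\bar b_n\in\frac12\Z,\ b_n+\bar b_n\in\Z
&\tilde e_n\colon b_n+\frac12,\ \bar b_n-\frac12&\vep_n=2\bar b_n\\
\tD&\bar b_n\text{ is omitted}&\tilde e_{n-1}\colon b_{n-1}+1,\ b_n-1
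&\vep_{n-1}=b_n+\bar b_{n-1}\\
&&\tilde e_n\colon b_n+1,\ \bar b_{n-1}-1&\vep_n=\bar b_{n-1}
\end{array}
\]

\section{Fundamental Representations}\label{s4}

\subsection{The module $W(\varpi_1)$}

We give the strings of each $f_i$ on $W=W(\varpi_1)$, as in \cite[\S4]{KNO}.
For $A_n^{(1)}$ the basis is $v_1,\dots,v_{n+1}$, and
$f_i\colon v_i\to v_{i+1}$, with indices modulo $n+1$.

In the other types the basis consists of $v_k,v_{\bar k}$ $(1\le k\le n)$,
together with $\phi$ if the left end is $\tB$, and $v_0$ if the right end is
$\tB$. For $1\le k<n$ we have $f_k\colon v_k\to v_{k+1}$,
$v_{\ovl{k+1}}\to v_{\bar k}$. Further,
\[
\begin{array}{c|l|l}
&f_0\ \text{(left end)}&f_n\ \text{(right end)}\\\hline
\tB&v_{\bar1}\to\phi\to2v_1&v_n\to v_0\to2v_{\bar n}\\
\tC&v_{\bar1}\to v_1&v_n\to v_{\bar n}\\
\tD&v_{\bar1}\to v_2,\quad v_{\bar2}\to v_1
&v_n\to v_{\ovl{n-1}},\quad v_{n-1}\to v_{\bar n}
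\end{array}
\]
The operator $Y_i(c)=\exp(c^{-1}f_i)\,\alpha_i^\vee(c)$ fixes the basis
vectors outside the $i$-strings. On a string we have
\begin{equation}\label{Y}
\begin{array}{lll}
w\to w':&Y_i(c)w=cw+w',&Y_i(c)w'=c^{-1}w',\\[2pt]
w\to w'\to2w'':&Y_i(c)w=c^2w+cw'+w'',&Y_i(c)w''=c^{-2}w''.
\end{array}
\end{equation}
These tables, and the constructions of \S\ref{model}, make sense for all nine
ordered pairs of ends.

\subsection{Diagram symmetries}\label{sym}

The following maps carry $i$-strings to $\sigma(i)$-strings.
\begin{itemize}
\item For $A_n^{(1)}$, the \emph{rotation} $i\mapsto i+1$,
$v_k\mapsto v_{k+1}$.
\item If the left end is $\tD$, the \emph{swap} $0\leftrightarrow1$,
$v_1\leftrightarrow v_{\bar1}$.
\item For any pair of ends, the \emph{mirror} $i\mapsto n-i$,
$v_k\leftrightarrow v_{\ovl{n+1-k}}$, $v_0\leftrightarrow\phi$. Its target is
the diagram with the two ends interchanged.
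\end{itemize}
Let $\sigma$ be the first map of this list that applies to $\g$, and let $\g'$
be its target. Then $\sigma(0)\ne0$. We have $\g'=\g$, except that
$\g'=A_{2n}^{(2)}$ for $\g=A_{2n}^{(2)\dagger}$. Objects attached to $\g'$
carry a prime.

\section{Affine Geometric Crystals}\label{s5}

\subsection{The variety $\cV(\g)$}

Following \cite[\S5.2]{KNO}, put $v(x)=Y_n(x_n)\cdots Y_1(x_1)v_1$ for
$A_n^{(1)}$, and otherwise
\[
v(x)=Y_\lm(x_\lm)Y_{\lm+1}(x_{\lm+1})\cdots Y_n(x_n)\,
Y_{\rho-1}(\bar x_{\rho-1})\cdots Y_1(\bar x_1)\,v_1 .
\]
All parameters lie in $\C^\times$, and $\cV(\g)$ is the image of $v$. We shall
see that $v$ is birational onto $\cV(\g)$; we identify $x$ with $v(x)$ and
pass to dense open subsets freely. For $i\ne0$, define $e_i,\gamma_i,\vep_i$
by applying \S\ref{word} to the word in $v(x)$.

\begin{thm}\label{birat}
For generic $x$ there is a unique pair $(y,a)$ with
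\[
v'(y)=a\,\sigma(v(x)),\qquad
\vep'_{\sigma(i)}(y)=\vep_i(x)\quad(i,\sigma(i)\ne0).
\]
Unless $\g=C_n^{(1)}$, the first equation alone determines it. Both $y$ and
$a$ are positive rational functions of $x$, and $\ovl\sigma\colon x\mapsto y$
is birational.
\end{thm}

\begin{thm}\label{geo}
Put $e_0^c=\ovl\sigma^{-1}\circ{e'}^{\,c}_{\sigma(0)}\circ\ovl\sigma$,
$\gamma_0=\gamma'_{\sigma(0)}\circ\ovl\sigma$ and
$\vep_0=\vep'_{\sigma(0)}\circ\ovl\sigma$. Then $\cV(\g)$ is a $\g$-geometric
crystal, and $v$ is a positive structure on it.
\end{thm}

For $A_{2n}^{(2)\dagger}$, the auxiliary variety $\cV_2(\g)$ of \cite{KNO} is
$\sigma^{-1}\cV(\g')$, so these statements include that case as formulated
there. The rest of this section proves both theorems.

\subsection{Exchange relations}\label{model}

Let $\g\ne A_n^{(1)}$. Define the \emph{position} $[i]$ of a node to be $\lm$
on the left end, $i$ for an inner node, and $\rho$ on the right end. Put
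\[
p_k=\prod_{[i]=k}\tau_i^{m_i}\qquad(\lm\le k\le\rho).
\]
Thus $p_k=\tau_k$ for inner $k$. At ends $\tB,\tC,\tD$ respectively,
$p_\lm=\tau_0^2,\ \tau_0,\ \tau_0\tau_1$ and
$p_\rho=\tau_n^2,\ \tau_n,\ \tau_{n-1}\tau_n$. Let $\hX$ be the variety with
nonzero coordinates $\tau_i$ $(i\in I)$ and $u_k,\bar u_k$ $(\lm<k\le\rho)$,
subject to
\begin{equation}\label{ex}
u_k\bar u_k=p_{k-1}+p_k .
\end{equation}
It is open in the torus with coordinates $(\tau,\bar u)$. Define $e_i^c$ by
the rule
\begin{equation}\label{rule}
\tau_i\mapsto c\tau_i;\qquad
\tau_j\ (j\ne i),\quad \bar u_k\ (k\le[i]),\quad u_k\ (k>[i])
\quad\text{are fixed}.
\end{equation}
The remaining coordinates are determined by \eqref{ex}. Put
\begin{equation}\label{fun}
\gamma_j=\prod_{i\in I}\tau_i^{a_{ij}},\qquad
\vep_i=
\begin{cases}
u_{\lm+1}^{d_i}/\tau_i&i\le\lm,\\
\bar u_iu_{i+1}/\tau_i&\lm<i<\rho,\\
\bar u_\rho^{\,d_i}/\tau_i&i\ge\rho.
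\end{cases}
\end{equation}
For $A_n^{(1)}$ there are no variables $u_k,\bar u_k$. We keep \eqref{rule}
and the formula for $\gamma_j$, and put $\vep_i=\tau_{i+1}/\tau_i$ and
$d_i=1$, with indices modulo $n+1$.

Give $\tau_i$ degree $d_i$, and $u_k,\bar u_k$ degree $1$. Then $p_k$ has
degree $2$, and we get a scaling action $\xi\mapsto a\cdot\xi$ of $\C^\times$
on $\hX$ that commutes with the $e_i^c$. The $\vep_i$ have degree $0$. So do
the $\gamma_j$: outside type $A$, $\gamma_j$ is $p_j^2/(p_{j-1}p_{j+1})$ for
inner $j$, and $\tau_j^2/p_k^{d_j}$ for an end node $j$ attached to $k$. The
monomial
\[
N=\begin{cases}
\tau_0&\text{for }A_n^{(1)},\text{ or if }\lm=1,\\
p_0/\bar u_1&\text{if }\lm=0
\end{cases}
\]
has degree $1$. Hence $X=\hX/\C^\times$ is identified with the slice $\{N=1\}$
by $\xi\mapsto N(\xi)^{-1}\cdot\xi$, and $e_i,\gamma_i,\vep_i$ descend to $X$.

Define $\pi\colon\hX\to W$, homogeneous of degree $1$, by
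$\pi=\sum_{i=1}^{n+1}\tau_iv_i$ for $A_n^{(1)}$, and otherwise by
\[
\pi=w_{\rm left}+\sum_{\lm<k\le\rho}(u_kv_k+\bar u_kv_{\bar k})+w_{\rm right},
\qquad
\begin{array}{c|ccc}
&\tB&\tC&\tD\\\hline
w_{\rm left}&\tau_0\phi&0&\tau_0v_{\bar1}+\tau_1v_1\\
w_{\rm right}&\tau_nv_0&0&\tau_nv_n+\tau_{n-1}v_{\bar n}
\end{array}
\]

Each symmetry $\sigma$ of \S\ref{sym} gives an isomorphism $\hX\to\hX'$ by
permuting coordinates. It sets $\tau'_{\sigma(i)}=\tau_i$. The swap fixes
$u_k,\bar u_k$, and the mirror sets $u'_{n+1-k}=\bar u_k$ and
$\bar u'_{n+1-k}=u_k$. The definitions above are symmetric under these
substitutions. So $\sigma$ commutes with scaling, and for all $i\in I$
\begin{equation}\label{equiv}
\sigma e_i^c={e'}^{\,c}_{\sigma(i)}\sigma,\qquad
\gamma'_{\sigma(i)}\sigma=\gamma_i,\qquad
\vep'_{\sigma(i)}\sigma=\vep_i,\qquad
\pi'\sigma=\sigma\pi .
\end{equation}

\subsection{Verma relations}

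\begin{pro}\label{Xgc}
$\hX$, and hence $X$, is a $\g$-geometric crystal.
\end{pro}

\begin{proof}
The variables listed in \eqref{rule} form a coordinate system in which $e_i^c$
scales $\tau_i$ alone. So $e_i$ is a rational action, defined along
$\{1\}\times\hX$, and \eqref{ax} is read off from \eqref{fun}.

The two sides of a relation \eqref{verma} have the same effect on $\tau$,
because the exponents of $e_i$ have the same product on both sides, and so do
those of $e_j$. This settles $A_n^{(1)}$. Otherwise, by \eqref{ex}, it remains
to show for each $k$ that the two sides agree on one of $u_k,\bar u_k$.

Name the two nodes so that $[i]\le[j]$. If $k\le[i]$, both operators fix
$\bar u_k$. If $k>[j]$, both fix $u_k$. Suppose $[i]<k\le[j]$, so that $e_i$
fixes $u_k$ and $e_j$ fixes $\bar u_k$. If $[i]\ne k-1$, then $e_i$ fixes
$p_{k-1}+p_k$, hence also $\bar u_k$. Likewise $e_j$ fixes $u_k$ if $[j]\ne k$.

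We are left with $[i]=k-1$ and $[j]=k$. Then $i$ and $j$ are adjacent, and at
least one of them is inner. By mirror symmetry we may assume that $j$ is
inner, so $p_k=\tau_j$ and $m_i=-a_{ij}$. Put $r=p_{k-1}/p_k$, so that
$\bar u_k=p_k(1+r)/u_k$. Then:
\begin{itemize}
\item $e_i^c$ replaces $r$ by $r'=c^{m_i}r$, and multiplies $\bar u_k$ by
$(1+r')/(1+r)$;
\item $e_j^c$ replaces $r$ by $r/c$, and fixes $\bar u_k$.
\end{itemize}
Follow $r$ through the two sides of \eqref{verma}, writing $\Rightarrow$ for a
step $e_i$ and $\to$ for a step $e_j$. In the last row, $i$ and $j$ are
interchanged in \eqref{verma}.
\begin{equation}\label{table}
\small
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
(a_{ij},a_{ji})&\text{left side}&\text{right side}\\\hline
(-1,-1)&r\Rightarrow tr\to r/s\Rightarrow r
&r\to r/s\Rightarrow tr\to r\\
(-2,-1)&r\to r/t\Rightarrow s^2tr\to r\Rightarrow s^2r
&r\Rightarrow s^2r\to r/t\Rightarrow s^2tr\to s^2r\\
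(-1,-2)&r\Rightarrow tr\to r/s\Rightarrow str\to tr
&r\to r/s\Rightarrow str\to r\Rightarrow tr
\end{array}
\end{equation}
In the first row both sides multiply $\bar u_k$ by $(1+tr)/(1+r/s)$. In each
of the other rows the two sides contain the same two steps $\Rightarrow$. So
they agree on $\bar u_k$.
\end{proof}

\subsection{Comparison with $\cV(\g)$}

Define $\theta(x)=(\tau,\bar u)$ as follows. Let $\tau_i$ be the product of
the parameters of $v(x)$ that carry the letter $i$, an empty product being
$1$. Outside type $A$, put $\bar u_{k+1}=x_k$ for $1\le k<\rho$, and
$\bar u_1=p_0$ if $\lm=0$. This is a monomial isomorphism onto the subtorus
$\{N=1\}$, hence a birational map to $X$. Note that $p_k=x_k\bar x_k$ for
$1\le k<\rho$.

\begin{lem}\label{comp}
We have $v=\pi\circ\theta$, and $\theta$ intertwines $e_i,\gamma_i,\vep_i$ for
$i\ne0$.
\end{lem}

\begin{proof}
The two formulas for $\gamma_i$ agree by the definition of $\theta$. For
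$A_n^{(1)}$, \eqref{Y} gives $v(x)=\sum_{i\le n}x_iv_i+v_{n+1}$. Each letter
$i\ne0$ occurs once, with term $\tau_{i+1}/\tau_i$, and the lemma follows.

In the other types, apply the factors of $v(x)$ from the right, using
\eqref{Y}. Those with barred parameters produce
$\sum_{k<\rho}\bar x_kv_k+v_\rho$. Those of the right end replace $v_\rho$ by
$p_\rho v_\rho+w_{\rm right}+v_{\bar\rho}$. Next, for $k=\rho-1,\dots,1$, the
factor $Y_k(x_k)$ changes the coefficients of
$v_k,v_{k+1},v_{\ovl{k+1}},v_{\bar k}$ by
\[
(\bar x_k,\ p_{k+1},\ 1,\ 0)\longmapsto
\Bigl(p_k,\ \frac{p_k+p_{k+1}}{x_k},\ x_k,\ 1\Bigr)
=(p_k,\ u_{k+1},\ \bar u_{k+1},\ 1).
\]
This leaves $p_1v_1+v_{\bar1}$, which is $w_{\rm left}$ if $\lm=1$. If
$\lm=0$, the last factor $Y_0(x_0)$ turns it into
$(1+p_1/p_0)v_1+w_{\rm left}+p_0v_{\bar1}
=u_1v_1+w_{\rm left}+\bar u_1v_{\bar1}$. Thus $v=\pi\circ\theta$.

A letter $i\ge\rho$ occurs once, with term
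$x_{\rho-1}^{d_i}/x_i=\bar u_\rho^{\,d_i}/\tau_i$. The operator of
\S\ref{word} scales $\tau_i$ and fixes every $\bar u_k$, as in \eqref{rule}.
A letter $1\le i<\rho$ occurs twice, with terms
\[
t=\bar u_i/x_i,\qquad t'=t\,p_{i+1}/p_i,
\]
where $\bar u_1$ is read as $1$ if $\lm=1$. So $t+t'=\bar u_iu_{i+1}/p_i$, as
in \eqref{fun}. The operator multiplies $\tau_i$ by $c$ and $\bar u_{i+1}$ by
$(cp_i+p_{i+1})/(p_i+p_{i+1})$, and fixes the other $\tau_j$ and $\bar u_k$.
It therefore fixes $u_k$ for $k>i$, as in \eqref{rule}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{birat}]
Among the coefficients of $\pi(\xi)$ are all $u_k,\bar u_k$ and all $\tau_i$
with $d_i=1$. Every other $\tau_i$ is some $p_k$, and by \eqref{ex} any one
$p_k$ determines the rest. So $\xi$ is a rational function of $\pi(\xi)$,
unless both ends are $\tC$. In that case it is a rational function of
$\pi(\xi)$ and either of $N(\xi)=p_0/\bar u_1$ and
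$\vep_1(\xi)=\bar u_1u_2/p_1$. In particular $v=\pi\circ\theta$ is birational
onto its image.

Let $x$ be such that $\theta(x)\in\hX$, and put $\xi=\sigma\theta(x)$. By
Lemma \ref{comp}, \eqref{equiv} and the preceding paragraph, $(y,a)$ solves
the equations of the theorem if and only if $\theta'(y)=a\cdot\xi$. The second
equation is needed for this only when both ends are $\tC$. As $\theta'$
parametrizes $\{N'=1\}$, the unique solution is
\[
a=1/N'(\xi),\qquad y=\theta'^{-1}(a\cdot\xi).
\]
These are Laurent monomials in the coordinates $\tau_i,u_k,\bar u_k$ of
$\theta(x)$, so they are positive by \eqref{ex}. Finally, $\theta$ and
$\theta'$ identify $\ovl\sigma$ with the isomorphism $X\to X'$ induced by
$\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geo}]
By Lemma \ref{comp}, $\theta$ identifies $e_i,\gamma_i,\vep_i$ on $\cV(\g)$
with those on $X$ for $i\ne0$. Since $\sigma(0)\ne0$ and $\ovl\sigma$ is
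induced by $\sigma$, \eqref{equiv} gives the same for $i=0$. Proposition
\ref{Xgc} now shows that $\cV(\g)$ is a geometric crystal. In the coordinates
$(\tau,\bar u)$, the formulas \eqref{ex}--\eqref{fun} are subtraction-free,
and the return to the slice $\{N=1\}$ is monomial. So $v$ is a positive
structure.
\end{proof}

\section{Ultra-discretization of affine geometric crystals}\label{s6}

\begin{thm}\label{ud}
With the positive structure $v$, we have $\UD(\cV(\g))\cong B_\infty(\g^L)$.
\end{thm}

From now on all letters denote ultra-discrete variables. By \S\ref{s5}, the
set $\UD(\cV(\g))$ is the lattice of integer vectors $(\tau,\bar u)$ modulo
the vector of degrees. Each class has a unique representative with $N=0$.

It suffices to find a bijection $\mu$ onto $B_\infty(\g^L)$ that sends $0$ to
$0$ and respects the $\tilde e_i$ and the $\vep_i$. Indeed, on both sides
$\wt_j$ vanishes at $0$ and increases by $a_{ij}$ under $\tilde e_i$. Since
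$B_\infty(\g^L)$ is connected, $\mu$ then preserves weights as well.

\subsection{$A_n^{(1)}$}

Let $\mu(\tau)=b$ with $b_i=\tau_i-\tau_{i-1}$. This is a bijection from
$\Z^{n+1}/\Z(1,\dots,1)$ onto the vectors with sum $0$. Adding $1$ to $\tau_i$
gives $b_i+1,\ b_{i+1}-1$, and $\vep_i=\tau_{i+1}-\tau_i=b_{i+1}$.

\subsection{The other types}

Put $z_k=\bar u_{k+1}$ and $\bar z_k=p_k-z_k$ for $\lm\le k<\rho$. At the ends
put
\[
\begin{array}{ll}
z_0=\bar z_0=\tau_0&\text{if the left end is }\tD,\\
z_n=\bar z_n=p_n/2&\text{if the right end is }\tB\text{ or }\tC,\\
z_{n-1}=\tau_n,\quad\bar z_{n-1}=\tau_{n-1}&\text{if the right end is }\tD.
\end{array}
\]
Then $p_k=z_k+\bar z_k$ for $\lm\le k\le\rho$, and $N=\bar z_0$. Let
$\mu(\tau,\bar u)=b$ be the list of successive differences of the sequence
\begin{equation}\label{seq}
\bar z_0,\ \bar z_1,\ \dots,\ \bar z_\rho,\ z_\rho,\ \dots,\ z_1,\ z_0,
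\end{equation}
in which the middle term is written only once if $\rho=n$. That is,
$b_k=\bar z_k-\bar z_{k-1}$ and $\bar b_k=z_{k-1}-z_k$ for $1\le k\le\rho$,
and $b_n=z_{n-1}-\bar z_{n-1}$ if $\rho=n-1$. Adding the vector of degrees
adds $1$ to every term of \eqref{seq}, so $\mu$ is well defined. We have
$|b|=z_0-\bar z_0$, and for $\lm\le k<\rho$
\begin{equation}\label{hu}
h_{k+1}=p_{k+1}-p_k,\qquad
u_{k+1}=\max(p_k,p_{k+1})-z_k=\bar z_k+(h_{k+1})_+ .
\end{equation}

\medskip\noindent\emph{Bijectivity.}
The sequence \eqref{seq} determines $(\tau,\bar u)$. Its terms are arbitrary
integers, with three exceptions: $z_0+\bar z_0$ is even at a left end $\tB$;
$z_0=\bar z_0$ at a left end $\tD$; and the middle term ranges over
$\frac12\Z$ at a right end $\tC$. For $\bar z_0=0$ these are exactly the
conditions on $b$ in \S\ref{binf}. So $\mu$ is a bijection, and $\mu(0)=0$.

\medskip\noindent\emph{The operators.}
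Let $\lm\le k<\rho$. Add $1$ to $p_k$, keeping $u_{k+1}$, the other $p_j$ and
the other $\bar u_j$ fixed. By \eqref{hu}, this raises $\bar z_k$ by $1$ if
$h_{k+1}>0$, and raises $z_k$ by $1$ otherwise. On differences this is $E_k$.

By \eqref{rule}, if $[i]=k<\rho$ then $\tilde e_i$ performs this move $m_i$
times. Hence $\tilde e_k=E_k$ for $1\le k<\rho$, and $\tilde e_0$ is $E_0^2$
at a left end $\tB$ and $E_0$ at a left end $\tC$. At a left end $\tD$, the
operator $\tilde e_0$ performs $E_1$ and also raises $z_0=\bar z_0$ by $1$,
which gives $b_1-1,\ \bar b_1+1$.

For $i\ge\rho$, the operator $\tilde e_i$ raises $\tau_i$ by $1$ and fixes
$\bar u$. At an end $\tB$ or $\tC$ it raises the middle term of \eqref{seq} by
$1$ or $\frac12$ respectively. At an end $\tD$ it raises $\bar z_{n-1}$ if
$i=n-1$, and $z_{n-1}$ if $i=n$. All these are the operators of \S\ref{binf}.

\medskip\noindent\emph{The functions.}
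Take $\bar z_0=0$, so that $z_0=|b|$, and substitute \eqref{hu} in the
ultra-discrete form of \eqref{fun}:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{ll}
\text{inner }k&\vep_k=z_{k-1}+u_{k+1}-z_k-\bar z_k=\bar b_k+(h_{k+1})_+,\\
\text{left }\tB&\vep_0=u_1-\frac12z_0=(h_1)_+-\frac12|b|,\\
\text{left }\tC&\vep_0=2u_1-z_0=2(h_1)_+-|b|,\\
\text{left }\tD&\vep_0=u_2=b_1+(h_2)_+,\qquad
\vep_1=u_2-z_1-\bar z_1=\bar b_1+(h_2)_+,\\
\text{right }\tB,\tC&\vep_n=d_n(z_{n-1}-z_n)=d_n\bar b_n,\\
\text{right }\tD&\vep_{n-1}=z_{n-2}-\bar z_{n-1}=b_n+\bar b_{n-1},\qquad
\vep_n=z_{n-2}-z_{n-1}=\bar b_{n-1}.
\end{array}
\]
These are the functions of \S\ref{binf}, and Theorem \ref{ud} is proved.
\hfill$\square$

\begin{thebibliography}{KOTY}

\bibitem[BK]{BK} A. Berenstein and D. Kazhdan, Geometric and unipotent
crystals, Geom. Funct. Anal., Special Volume (2000), Part I, 188--236.

\bibitem[F]{F} G. Frieden, Affine type $A$ geometric crystal on the
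Grassmannian, arXiv:1706.02844.

\bibitem[GLS]{GLS} C. Geiss, B. Leclerc and J. Schr\"oer, Partial flag
varieties and preprojective algebras, Ann. Inst. Fourier 58 (2008), 825--876.

\bibitem[KKM]{KKM} S.-J. Kang, M. Kashiwara and K. C. Misra, Crystal bases of
Verma modules for quantum affine Lie algebras, Compositio Math. 92 (1994),
299--325.

\bibitem[KMN]{KMN} S.-J. Kang, M. Kashiwara, K. C. Misra, T. Miwa,
T. Nakashima and A. Nakayashiki, Affine crystals and vertex models, Int. J.
Mod. Phys. A 7, Suppl. 1A (1992), 449--484.

\bibitem[KNO]{KNO} M. Kashiwara, T. Nakashima and M. Okado, Affine geometric
crystals and limit of perfect crystals, Trans. Amer. Math. Soc. 360 (2008),
3645--3686. Section numbers refer to arXiv:math/0512657.

\bibitem[KNO2]{KNO2} M. Kashiwara, T. Nakashima and M. Okado, Tropical R maps
and affine geometric crystals, Represent. Theory 14 (2010), 446--509.

\bibitem[KOTY]{KOTY} A. Kuniba, M. Okado, T. Takagi and Y. Yamada, Geometric
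crystal and tropical $R$ for $D_n^{(1)}$, arXiv:math/0208239.

\bibitem[MN]{MN} K. C. Misra and T. Nakashima, Affine geometric crystal of
$A_n^{(1)}$ and limit of Kirillov--Reshetikhin perfect crystals,
arXiv:1608.06063.

\bibitem[N]{N} T. Nakashima, Geometric crystals on Schubert varieties,
J. Geom. Phys. 53 (2005), 197--225.

\bibitem[NY]{NY} M. Noumi and Y. Yamada, Affine Weyl groups, discrete
dynamical systems and Painlev\'e equations, arXiv:math/9804132.

\bibitem[O]{O} M. Okado, Decoration functions for affine geometric crystals
associated to cominuscule representations, arXiv:2612.08517.

\bibitem[PRW]{PRW} C. Pech, K. Rietsch and L. Williams, On Landau--Ginzburg
models for quadrics and flat sections of Dubrovin connections,
arXiv:1404.4844.

\end{thebibliography}
\end{document}
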